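\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\N}{{\cal N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}
\title{All Pair Connectivities of Dense Polymers from the $c=-2$ Grassmann Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Minors of the discrete Laplacian give only alternating sums of the pair
connectivities of dense polymers. Each term of these sums is computed here
separately, for any number of points placed arbitrarily on any planar lattice.
The Grassmann field is coupled to a flat $SL(2,\mathbb C)$ connection, and the
connectivities are recovered from one of its correlation functions by explicit
contour integrals. On the square lattice their continuum limit is proved to
exist. In the half-plane it is an absolutely convergent series built from the
logarithmic Green function. The whole plane is obtained by moving the boundary
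away.
\end{abstract}
\maketitle

{\it Introduction.}---Dense polymers, or spanning forests, form the $q\to0$
limit of the Potts model and are described by a free Grassmann field with
central charge $c=-2$. Yet the free field does not directly tell which points
are connected to which. Mark $n=2\gamma\ge4$ sites of a lattice and let
$\sigma$ be a pairing of them. Let $\N_\sigma$ be the number of spanning
forests with $\gamma$ trees, each containing one pair, and let $\N$ be the
number of spanning trees. Ivashkevich \cite{I} identified the correlation
functions of the field with alternating sums such as
$\N_{(13)(24)}-\N_{(14)(23)}$, which are minors of the Laplacian \cite{Ch}, and
found their continuum limit. Already for four points this gives only two
relations for three unknowns.

Our approach is to keep the field free, to place it in a background that
weights the polymers according to their topology, and then to remove these
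weights by an integral transform.

The separate numbers $\N_\sigma$ were found by Kenyon and Wilson when all marked
sites lie on one face \cite{KW1}. They are also known for certain arrangements
on a few faces \cite{KW2,Po}, and boundary connectivities have been studied in
the continuum \cite{LPW}. For bulk points, recent progress concerns other
central charges. Four-point functions of loop models have been proposed for
generic loop weight, in an algebraic framework that extends to more points
\cite{CJJ}. A four-point formula has been proved for conformal loop ensembles
with $8/3<\kappa<4$ \cite{CJS}. Connectivities of up to four points have been
derived from the lattice at $q=4$ \cite{CXZ}. We know of no earlier formula for
$\N_\sigma$ with arbitrarily placed points.

Three statements are proved below, for every $\gamma\ge2$:
\begin{itemize}
\item[(i)] One correlation function $Z$ of the free field in a flat background
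generates the numbers of polymer configurations of every topological type.
\item[(ii)] This relation has an explicit inverse, Eq.~(\ref{main}), which gives
each $\N_\sigma$ on every finite connected planar graph.
\item[(iii)] On the square lattice $\N_\sigma/\N$ has a continuum limit. It is
given by Eq.~(\ref{half}) in the half-plane and by Eq.~(\ref{plane}) in the
plane.
\end{itemize}

{\it Twisted Kirchhoff Theorem.}---For $u,v\in\mathbb C^2$ put
\begin{equation}
[u,v]=u^1v^2-u^2v^1,\qquad T_vu=u+[v,u]\,v,\qquad E(s)={\rm diag}(s,s^{-1}).
\end{equation}
Then $\det T_v=1$, $T_vv=v$, and
\begin{equation}
2-\tr(T_uT_v)=[u,v]^2. \label{trace}
\end{equation}
Draw the lattice on the sphere. Puncture a face next to each marked site $i$,
and join the puncture to the site by a short segment. A {\it background} is a
flat $SL(2,\mathbb C)$ connection on the punctured sphere, together with a vector
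$v_i$ at each marked site, such that the counterclockwise monodromy around the
$i$th puncture is $T_{v_i}$.

Each site $x$ carries anticommuting variables
$\theta_x=(\theta_x^1,\theta_x^2)$, with $\int d^2\theta\,\theta^1\theta^2=1$.
Let $U_{xy}$ be the parallel transport along an edge from $x$ to $y$. With
$D(\chi)=\chi^1\chi^2$ and $\psi_i=[v_i,\theta_i]$, define
\begin{equation}
Z=\int\prod_xd^2\theta_x\;\psi_1\cdots\psi_n\,
\exp\sum_{(xy)}D(\theta_y-U_{xy}\theta_x). \label{Z}
\end{equation}
The integral is Gaussian, so $Z$ is a single Pfaffian.

A {\it diagram} $L$ is an isotopy class of disjoint simple curves on the
punctured sphere. It consists of $\gamma$ arcs pairing the punctures and of
$\ell(L)\ge0$ noncontractible loops. If the arcs run from $i_k$ to $j_k$, its
weight is
\begin{equation}
w(L)=\epsilon(L)\prod_{k=1}^\gamma[U_kv_{i_k},v_{j_k}]
\prod_{\rm loops}(2-\tr U_{\rm loop}). \label{w}
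\end{equation}
Here $U_k$ is the transport along the $k$th arc, and $\epsilon(L)$ is the sign
of the permutation $(i_1j_1\ldots i_\gamma j_\gamma)$. The weight does not depend
on the order or orientation of the arcs. Since $T_vv=v$, it is also unchanged
when an arc winds around its own end.

Consider spanning subgraphs in which every component is either a tree with
exactly two marked sites, or has one cycle and no marked site. The paths between
marked sites and the cycles draw a diagram, unless some cycle is contractible.
Let $\N_L$ be the number of subgraphs that draw $L$. Then
\begin{equation}
Z=\sum_L\N_L\,w(L). \label{K}
\end{equation}

To prove this, write the exponential in Eq.~(\ref{Z}) as $\prod(1+D)$ and expand
it over subgraphs. The function $D$ is the Grassmann delta function, and
$D(M\chi)=\det M\,D(\chi)$. In each component the delta functions of a spanning
tree express all variables through a single $\theta$, with unit Jacobian. Every
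further bond closes a cycle and gives
$\det(1-U)D(\theta)=(2-\tr U)D(\theta)$, which vanishes if the cycle is
contractible. The last integration requires degree two in $\theta$. The
component therefore has either one cycle and no $\psi$, or no cycle and two
$\psi$'s. In the second case we use
$[v_i,\theta][v_j,U\theta]=[Uv_i,v_j]D(\theta)$. Arranging the $\psi$'s in pairs
produces $\epsilon(L)$, and Eq.~(\ref{K}) follows.

The same expansion with $U\equiv1$ and arbitrary $v_i$ gives the alternating
sums of Ref.~\cite{I}. We call a diagram without loops an {\it arc system} and
write $A\in\sigma$ if the arc system $A$ realizes the pairing $\sigma$. Clearly
$\N_\sigma=\sum_{A\in\sigma}\N_A$.

{\it Inversion Formula.}---Fix an arc system $A$, with oriented arcs, and let
first $\gamma\ge3$. Surround each arc by a thin disk, called a {\it cap}. Let $C$
be a possibly empty set of disjoint, mutually nonisotopic simple closed curves
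outside the caps, each with at least two caps on either side. Such sets are
taken up to isotopy. Complete $C$ to a set of $\gamma-3$ {\it inner curves} that
cut the exterior of the caps into three-holed spheres (pants). Caps and pants
will be called {\it pieces}. The index $e$ runs over inner curves and cap
boundaries.

Backgrounds are assembled from the pieces in the manner of Fenchel and Nielsen.
On the $k$th cap we prescribe $\lambda_k=[U_kv_{i_k},v_{j_k}]$, with
$|\lambda_k|>2$. On the curve $e$ we prescribe the monodromy eigenvalues
$-m_e^{\pm1}$, with $|m_e|>1$. For a cap boundary, Eq.~(\ref{trace}) determines
$m$ through $\lambda^2=2+m+m^{-1}$. A pair of pants carries a flat connection
with any three boundary traces \cite{G}. On each side of $e$ choose an eigenbasis
$(u_+,u_-)$ with $[u_+,u_-]=1$, where $u_+$ has eigenvalue $-m_e$. Glue the two
sides by the matrix $E(s_e)$. For a function $f$ of the background, let
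\begin{equation}
\overline f=\oint\prod_e\frac{ds_e}{2\pi is_e}\,f
\end{equation}
be its average over the twists $s_e$.

The average $\overline{w(L)}$ depends only on the $\lambda_k$ and $m_e$, and not
on the other choices. Indeed, a term of $w(L)$ that is independent of $s_e$
contains $u_+$ and $u_-$ equally often on each side of $e$. It is therefore
polynomial in $u_+\otimes u_-$, that is, in the spectral projector
$(M_e+m_e^{-1})/(m_e^{-1}-m_e)$ of the monodromy $M_e$. So each term of
$\overline{w(L)}$ is a product of $SL(2)$ invariants of the separate pieces. These
are polynomials in the boundary traces for pants \cite{G}, and in $\lambda_k$ for
a cap. The only denominators are powers of $m_e$ and $m_e-m_e^{-1}$. In
particular, $\overline{w(L)}$ is holomorphic for $|\lambda_k|>2$, $|m_e|>1$.

With counterclockwise circles in this domain, define
\begin{equation}
I_{A,C}[f]=\epsilon(A)\oint\prod_{k=1}^{\gamma}\frac{d\lambda_k}{2\pi i\lambda_k^2}
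\oint\prod_{e\ {\rm inner}}\frac{dm_e}{2\pi im_e}\;
\prod_{e\in C}\frac{-2}{m_e+1}\;\;\overline f. \label{Idef}
\end{equation}
For $\gamma=2$ the two caps are glued to each other. Then $C=\emptyset$,
$\lambda_1=\lambda_2=\lambda$, and the measure is $d\lambda/(2\pi i\lambda^3)$.

Our main result is that on every finite connected planar graph
\begin{equation}
\N_A=\sum_CI_{A,C}[Z],\qquad\quad
\N_\sigma=\sum_{A\in\sigma}\sum_CI_{A,C}[Z]. \label{main}
\end{equation}
Only finitely many terms are nonzero. The functionals $I_{A,C}$ do not depend on
the graph.

As an illustration take $\gamma=2$. Put four sites on a line, draw a cut downward
from each puncture, and make the connection trivial off the cuts. For the
straight arcs $(12)(34)$ the backgrounds are
\begin{equation}
v_1=(1,-\rho),\quad v_2=(\mu,-\rho/\mu),\quad v_3=(s,\rho/s),\quad
v_4=(s/\mu,\rho\mu/s),
\end{equation}
where $\lambda=\mu+\mu^{-1}$ and $\rho=\lambda/(\mu-\mu^{-1})$. One checks that
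$T_{v_2}T_{v_1}=-E(\mu^2)=(T_{v_4}T_{v_3})^{-1}$. Let the lattice be a
tetrahedron, drawn so that only the edge $(24)$ meets a cut, namely the third one.
Then
\begin{align}
Z&=[v_1,v_2][v_3,v_4]-[v_1,v_3][T_{v_3}v_2,v_4]+[v_1,v_4][v_2,v_3]\nonumber\\
&=\lambda^2+\rho^2(s+1/s)^2+\rho^2(s/\mu+\mu/s)^2 .
\end{align}
Hence $\overline Z=\lambda^2+4\lambda^2/(\lambda^2-4)$, and Eq.~(\ref{main}) gives
$\N_A=1$, as it should. All the alternating sums vanish on this lattice.

{\it Proof of the Inversion Formula.}---By Eq.~(\ref{K}) it suffices to evaluate
$I_{A,C}[w(L)]$ for every diagram $L$. This takes three steps.

(a) {\it If $L$ necessarily crosses a cap boundary or a curve of $C$, then
$I_{A,C}[w(L)]=0$.}

Draw $L$ with the least possible number $\nu_e$ of crossings with each curve $e$.
Let $R\to\infty$ and enlarge the contours so that $|m_e|\asymp R^{\nu_e}$, where
$\asymp$ means equality up to factors bounded above and below. Contours with
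$\nu_e=0$ stay fixed. Under the hypothesis, the total variation of the measure in
Eq.~(\ref{Idef}), including the factors $-2/(m_e+1)$, tends to zero. It is thus
enough to show that $\overline{w(L)}$ stays bounded.

A loop of $L$ that lies within one piece is parallel to a curve with $\nu_e=0$,
and its weight is bounded. The rest of $L$ is cut into {\it strands}. We construct
on each piece a connection with the prescribed parameters, and along each strand
a parallel frame of unit determinant, with two properties:
\begin{itemize}
\item[(P1)] The transport along the boundary between consecutive strand ends has
norm $O(R)$ in these frames.
\item[(P2)] Each $v_i$ is bounded in the frame of its strand.
\end{itemize}

Consider a cap. If $\nu_e=0$, its only strand joins the two punctures, and there
is nothing to prove. Otherwise $\nu_e=2b$, and the strands can be numbered
consecutively $0,\ldots,b$. Strands $0$ and $b$ run from the punctures to the
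boundary, and the others separate the punctures. Make the connection trivial
except on two cuts running beside strands $0$ and $b$. Write
$\lambda=\mu+\mu^{-1}$ with $|\mu|\asymp R^b$, and take the two vectors to be
$v=(1,1)$ and $v'=E(\mu)(-1,1)$. Then $[v,v']=\lambda$. Give strand $j$ the frame
$E(\mu^{j/b})$. Now $v$ and $T_v$ are bounded in frame $0$, while $v'$ and
$T_{v'}$ are bounded in frame $b$. Neighboring frames differ by $E(\mu^{1/b})$.
This gives (P1) and (P2).

Consider a pair of pants. It can be cut into two hexagons by three disjoint bands
that contain all the strands, the $j$th band holding $b_j\ge0$ parallel ones. We
use shear coordinates \cite{FG}. Put
\begin{equation}
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
B=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\quad\hbox{so that}\quad
B^3=1,\quad E(t)JB=-\begin{pmatrix}t&t\\0&t^{-1}\end{pmatrix}.
\end{equation}
Let the transport be trivial along a band and $E(t_j)J$ across it. The inverse of
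this matrix differs from it only in sign. Inside a hexagon let the transport from
one band to the cyclically next one be $B$. The monodromy around the boundary $e$
is then triangular, with eigenvalue $\pm\prod_jt_j^{d_{ej}}$, where $d_{ej}$
counts the ends of band $j$ on $e$. Up to order, the rows of $(d_{ej})$ are either
$(110),(101),(011)$ or $(211),(010),(001)$. Both matrices are invertible, so the
$t_j$ can be chosen to give the eigenvalues $-m_e$. Since
$\nu_e=\sum_jd_{ej}b_j$, we get $|t_j|\asymp R^{b_j}$. For a band with $b>0$ write
\begin{equation}
E(t)=E(t^{1/2b})\,E(t^{1/b})^{\,b-1}\,E(t^{1/2b}),
\end{equation}
and place one strand, with its frame, between each two successive factors.
Between consecutive strand ends there are then one full factor or two half
factors, apart from bounded matrices. This gives (P1).

It remains to glue along a curve with $\nu_e>0$. On either side, by (P1), the
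monodromy based at any crossing has norm $O(R^{\nu_e})$. Its large eigenvalue has
modulus $\asymp R^{\nu_e}$. Its spectral projectors are therefore bounded, and it
has a bounded eigenbasis of unit determinant. In these eigenbases the $\nu_e$ steps
along the curve are diagonal matrices $E(\tau_r)$, with $\tau_r=O(R)$ and
$|\prod_r\tau_r|\asymp R^{\nu_e}$. Hence $|\tau_r|\asymp R$ for every $r$, and
likewise $|\tau'_r|\asymp R$ on the other side. Glue the eigenbases at one crossing
by $E(s_e)$ with $|s_e|=1$. At any other crossing the gluing matrix is
$E(s_e\prod\tau'_r/\tau_r)$, with the product over the intervening steps, and this
is bounded. Thus $w(L)$ is built from a fixed number of bounded matrices and
vectors, uniformly in the twists. Its average is bounded, which proves (a).

(b) {\it $I_{A,C}[w(L)]$ does not depend on how $C$ is completed.}

By the Hatcher--Thurston theorem \cite{HT}, applied to each component of the
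complement of $C$ and the caps, any two completions are related by elementary
moves. A move replaces one inner curve $e\notin C$ by a curve $e'$ that crosses it
twice within a four-holed sphere. Fix all other parameters and average over all
other twists. As above, the result $f$ is an invariant polynomial in the
monodromies of the four-holed sphere. By Fricke's theorem \cite{G} it is a
polynomial in the traces $X,Y$ along $e,e'$ and in a third trace $V$, subject to
\begin{equation}
X^2+Y^2+V^2+XYV=k_1X+k_2Y+k_3V+k_0 .
\end{equation}
The constants $k_j$ depend only on the fixed boundary traces. Solving for $V$, we
can write $f=p_0(X,Y)+p_1(X,Y)\sqrt\Omega$ with polynomials $p_0,p_1$ and
\begin{equation}
\Omega=(2V+XY-k_3)^2=(XY-k_3)^2-4(X^2+Y^2-k_1X-k_2Y-k_0).
\end{equation}

Let $|X|$ be large and put $s=s_e$. Both $Y$ and $V$ have the form
$\tr\{ME(s)M'E(s)^{-1}\}$, so they are combinations of $1$ and $s^{\pm2}$
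(compare Ref.~\cite{J}). The connections on the two pants adjacent to $e$ are
irreducible for large $|X|$, so $Y=\alpha s^2+\beta+\alpha's^{-2}$ with
$\alpha\alpha'\ne0$. As a quadratic polynomial in $Y$, $\Omega$ has leading
coefficient $X^2-4$ and distinct roots. It is also the square of a Laurent
polynomial in $s^2$, so these roots are the critical values
$\beta\pm2\sqrt{\alpha\alpha'}$ of $Y$. Therefore
\begin{equation}
\Omega=(X^2-4)(\alpha s^2-\alpha's^{-2})^2,\qquad
d\ln s^2=\pm\sqrt{X^2-4}\;\frac{dY}{\sqrt\Omega}.
\end{equation}
Take the twist average over a large circle in $s^2$, which becomes a large contour
in $Y$. The term with $p_1$ drops out. Since $dm_e/m_e=dX/\sqrt{X^2-4}$, we find
\begin{equation}
\oint\frac{dm_e}{2\pi im_e}\oint\frac{ds}{2\pi is}\,f=
\oint\!\!\oint\frac{dX\,dY}{(2\pi i)^2}\,\frac{p_0(X,Y)}{\sqrt\Omega}.
\end{equation}
The branch is $\sqrt\Omega\sim XY$, which is holomorphic whenever $|X|$ and $|Y|$
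are both large. The right-hand side treats $e$ and $e'$ alike, and (b) is proved.

(c) {\it Evaluation.} By (a) we may assume that $L$ crosses neither the cap
boundaries nor $C$. Its arcs then form the system $A$. By (b) we may complete $C$
so that every loop of $L$ is parallel to a cap boundary or to an inner curve. If
$j_k$ and $j_e$ are the numbers of such loops, then
\begin{equation}
w(L)=\epsilon(A)\prod_k\lambda_k^{1+2j_k}
\prod_{e\ {\rm inner}}\frac{(m_e+1)^{2j_e}}{m_e^{j_e}}.
\end{equation}
The $\lambda$ integrals vanish unless all $j_k=0$. The same holds for $\gamma=2$,
where $w(L)=\epsilon(A)\lambda^{2+2j}$. An inner curve outside $C$ gives the
factor $\binom{2j_e}{j_e}$. A curve of $C$ gives zero if $j_e=0$, and otherwise
$-2\binom{2j_e-1}{j_e}=-\binom{2j_e}{j_e}$.

Let $C(L)$ be the set of distinct loop classes of $L$. We have shown that
\begin{equation}
I_{A,C}[w(L)]=(-1)^{|C|}\prod_{e\in C(L)}\binom{2j_e}{j_e} \label{value}
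\end{equation}
if the arcs of $L$ form $A$, no loop is parallel to a cap boundary, and
$C\subseteq C(L)$. In all other cases $I_{A,C}[w(L)]=0$. The sum of
Eq.~(\ref{value}) over $C\subseteq C(L)$ vanishes unless $C(L)$ is empty. Hence
$\sum_CI_{A,C}[w(L)]=\delta_{L,A}$, and Eq.~(\ref{main}) is proved. Since
$2\binom{2j}{j}\le4^j$ for $j\ge1$, we also obtain
\begin{equation}
\sum_{A,C}\bigl|I_{A,C}[w(L)]\bigr|\le4^{\ell(L)}. \label{abs}
\end{equation}

{\it Continuum Limit.}---Take a rectangle of the square lattice with spacing $a$
and free boundary, whose lowest row is at height $a/2$. We first let it fill the
upper half-plane and then let $a\to0$. The marked sites tend to distinct interior
points $z_1,\ldots,z_n$.

Join the points to the real axis by disjoint cuts $\Gamma_i$ made of horizontal
and vertical segments. Number them so that their feet are ordered from left to
right. In the gauge where the connection is trivial off the cuts, a background is
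simply a set of vectors $v=(v_1,\ldots,v_n)$ with $T_{v_n}\cdots T_{v_1}=1$. The
transport across $\Gamma_i$ is $T_{v_i}$ in the direction of its normal. This
normal points to the left when the cut is followed from $z_i$ to its foot, and
$\partial_\perp$ denotes the derivative along it.

Introduce fields $\psi_i(z)$ with the pair contractions
\begin{equation}
\psi_i(z)\psi_j(z')\;\longmapsto\;[v_i,v_j]
\Bigl\{\xi-\frac1{2\pi}\ln\bigl|(z-z')(z-\bar z')\bigr|\Bigr\}, \label{contr}
\end{equation}
taken to be zero for $i=j$. For $\zeta\in\Gamma_i$ write $\psi(\zeta)$ for
$\psi_i(\zeta)$, and put $\Gamma=\bigcup_i\Gamma_i$. Let $K_r$ be the antisymmetric
matrix of contractions of the $n+2r$ fields
\[
\psi_1(z_1),\ldots,\psi_n(z_n),\;\psi(\zeta_1),\partial_\perp\psi(\zeta_1),\;
\ldots,\;\psi(\zeta_r),\partial_\perp\psi(\zeta_r),
\]
and define
\begin{equation}
{\cal Z}(v)=\sum_{r=0}^\infty\frac{(-1)^r}{r!}\int_{\Gamma^r}
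|d\zeta_1|\cdots|d\zeta_r|\;\frac{\partial}{\partial\xi}\Pf K_r. \label{series}
\end{equation}
The term $r=0$ is the half-plane version of the correlation functions of
Ref.~\cite{I}. We claim that the series converges for all $v$ and that
\begin{equation}
\lim\frac{\N_\sigma}{\N}=F_\sigma(z_1,\ldots,z_n)\equiv
\sum_{A\in\sigma}\sum_CI_{A,C}[{\cal Z}], \label{half}
\end{equation}
where the sum converges absolutely.

We begin by showing that $Z/\N\to{\cal Z}$. On the lattice put
$\psi_i(x)=[v_i,\theta_x]$. For an edge that crosses $\Gamma_i$ from $x$ to $y$
along the normal,
\begin{equation}
D(\theta_y-T_{v_i}\theta_x)=D(\theta_y-\theta_x)
-\psi_i(x)\{\psi_i(y)-\psi_i(x)\}. \label{edge}
\end{equation}
Expand Eq.~(\ref{Z}) in powers of the last term. Each coefficient is a correlation
function of the untwisted field.

To evaluate it, add a mass term $\varepsilon$ to the Laplacian $\Delta$. On a
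lattice of $N$ sites, $\det(\Delta+\varepsilon)\sim\varepsilon N\N$ and
$(\Delta+\varepsilon)^{-1}_{xy}=1/(\varepsilon N)+g(x,y)+O(\varepsilon)$. Wick's
theorem gives a Pfaffian with entries $[v_i,v_j]\{\xi+g(x,y)\}$, where
$\xi=1/(\varepsilon N)$. The coefficient of $\xi$ in this matrix is a decomposable
two-form $\omega^1\wedge\omega^2$, with $\omega^1,\omega^2$ made of the two
components of the vectors. The Pfaffian is thus of first degree in $\xi$, and for
$\varepsilon\to0$ the correlation function is $\N\,\partial_\xi\Pf$. Adding
$\phi(x)+\phi(y)$ to $g$ adds two-forms divisible by $\omega^1$ or $\omega^2$, and
does not change $\partial_\xi\Pf$.

We may therefore replace $g$ by $-1/2$ times the effective resistance, which
converges as the rectangle fills the half-plane. By reflection, and again up to
terms $\phi(x)+\phi(y)$, the limit is $-{\sf a}(x-y)-{\sf a}(x-\bar y)$. Here
${\sf a}$ is the potential kernel of the square lattice, normalized by
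$\Delta{\sf a}=-\delta_0$. As $a\to0$ it converges, up to a constant, to
$(2\pi)^{-1}\ln|x|$. Its difference quotients converge as well, uniformly on
compact sets avoiding the origin \cite{LL}.

Contractions within one cut vanish exactly, since $[v_i,v_i]=0$. Different cuts
and their reflections stay a positive distance apart. The $r$th term of the
expansion of $Z/\N$ is thus a Riemann sum with a bounded integrand, and it
converges to the $r$th term of Eq.~(\ref{series}). By Hadamard's inequality it is
at most
\[
{\rm const}^{\,r+1}\,(n+2r)^{(n+2r)/4}/r!
\]
for bounded $v$, and this is summable. Hence $Z/\N\to{\cal Z}$ uniformly on bounded
sets of backgrounds. The backgrounds on the contours of a given $I_{A,C}$ can be
chosen in such a set, so
\begin{equation}
I_{A,C}[Z]/\N\longrightarrow I_{A,C}[{\cal Z}]. \label{term}
\end{equation}
To obtain Eq.~(\ref{half}) we still need a uniform bound on the sum over $A$ and
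$C$.

{\it Hyperbolic Background.}---This bound comes from one background $v^*$ in which
Eq.~(\ref{K}) has no cancellations. Give the punctured sphere a complete hyperbolic
metric of finite area. Lift its holonomy to $SL(2,\mathbb R)$ so that the first
$n-1$ punctures have trace $+2$. For a hyperbolic pair of pants, with geodesic
boundaries or cusps, the product of the three traces is negative \cite{G}. By
induction, a simple curve around $j$ of these punctures has trace of sign
$(-1)^{j-1}$. Since $n$ is even, the last puncture also has trace $+2$. After a
reflection if necessary, all the monodromies are of the form $T_{v_i^*}$ with real
$v_i^*$. Let $w_*(L)$ be the weights in this background.

A loop of a diagram surrounds an even number of punctures. Its weight is therefore
$4\cosh^2(l/4)$, where $l$ is its geodesic length. The weight of an arc has modulus
proportional to $e^{l/2}$, where $l$ is now the signed length between fixed
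horocycles \cite{P}. Only finitely many loops and arcs are shorter than a given
length. Consequently the set
\begin{equation}
S_\Lambda=\{L:\ |w_*(L)|\le\Lambda\,4^{\ell(L)}\}
\end{equation}
is finite for every $\Lambda$.

All $w_*(L)$ have the same sign. Since loops have positive weight, it is enough to
check this for arc systems. Suppose two arcs are opposite sides of a quadrilateral
with consecutive corners $i,j,k,l$ and no puncture inside, and exchange them for
the other two sides. Trivialize the connection over the quadrilateral. The factor
$[v^*_i,v^*_j][v^*_k,v^*_l]$ is replaced by $[v^*_i,v^*_l][v^*_j,v^*_k]$, and
$\epsilon$ is unchanged. The directions of the four vectors are the vertices of an
ideal quadrilateral in cyclic order, so the two products have the same sign.

Such exchanges connect all arc systems. Indeed, the braid group acts transitively
on arc systems and maps exchanges to exchanges. Each of its standard generators
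either preserves the system $(12)(34)\cdots$ or changes it by one exchange.

It follows that $\sum_L\N_L|w_*(L)|=|Z(v^*)|$. Now discard the finitely many pairs
$(A,C)$ for which $I_{A,C}[w(L)]\ne0$ with some $L\in S_\Lambda$. By
Eq.~(\ref{abs}), the remaining pairs satisfy
\begin{equation}
{\sum_{A,C}}'\;\frac{|I_{A,C}[Z]|}{\N}\le
\sum_{L\notin S_\Lambda}\frac{\N_L}{\N}\,4^{\ell(L)}\le
\frac{|Z(v^*)|}{\Lambda\,\N}\longrightarrow\frac{|{\cal Z}(v^*)|}{\Lambda}.
\label{tail}
\end{equation}
Since $\Lambda$ is arbitrary, Eqs.~(\ref{main}), (\ref{term}) and (\ref{tail})
prove Eq.~(\ref{half}). They also bound the error made by truncating its sum.

{\it Whole Plane.}---Let the rectangles now fill the plane before $a\to0$. We claim
that the limit again exists, and that for $h\to\infty$
\begin{equation}
\lim\frac{\N_\sigma}{\N}=F_\sigma(z_1+ih,\ldots,z_n+ih)+O(1/\ln h). \label{plane}
\end{equation}
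Let $Q$ be the square of side $h$ centered at the origin. It suffices to show that
the values of $\N_\sigma/\N$ in any two rectangles containing $Q$ differ by
$O(1/\ln h)$, uniformly in small $a$. One of the two may then fill the plane, and
the other the half-plane ${\rm Im}\,z>-h$.

Relabel the sites so that $(12)$ is a pair of $\sigma$. The number of forests with
given paths between the pairs is the minor of $\Delta$ obtained by deleting the
sites of these paths. Deleting the paths one at a time gives the standard
representation by loop-erased walks \cite{F,LL},
\begin{equation}
\N_\sigma/\N=\sum_\eta P(\eta)\,W(\eta). \label{walks}
\end{equation}
Here $P(\eta)$ is the probability that $\eta$ is the path from $1$ to $2$ in the
uniform spanning tree. The factor $W(\eta)$ is the total weight of $\gamma-1$ walks
joining the other pairs, each avoiding $\eta$ and the loop erasures of the previous
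walks. The weight of a walk is the product of the inverse degrees of the sites along
it.

Fix two concentric disks containing the marked points. A random walk started in the
smaller disk hits $\eta$ before leaving the larger one with probability bounded
below, because it may close a small circuit around $z_1$. The number of its
excursions between the two circles before it hits $\eta$ thus has a geometric tail.
Each excursion reaches $\partial Q$ with probability $O(1/\ln h)$, and contributes
$O(1)$ to the Green function at a marked site away from its starting point
\cite{LL}. So a walk from a marked site reaches $\partial Q$ before $\eta$ with
probability $O(1/\ln h)$. Moreover, the Green function killed on $\eta$ is $O(1)$
between a marked site and any other marked site or point of $\partial Q$. Hence
$W=O(1)$, and walks that touch $\partial Q$ contribute $O(1/\ln h)$ to it. The rest
of $W(\eta)$ is the same in both rectangles.

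For $\eta$ inside $Q$, let $P_0(\eta)$ be the probability that the spanning tree
contains $\eta$ after the exterior of $Q$ is contracted to a point. Rayleigh
monotonicity gives $P\ge P_0$ in both rectangles \cite{LP}. By Wilson's algorithm
\cite{LP}, $\sum_\eta P_0(\eta)$ is the probability that a walk from $2$ meets the
branch from $1$ to $\partial Q$ before reaching $\partial Q$. The estimate above
applies to this branch too, so the sum is $1-O(1/\ln h)$. The two laws $P$
therefore differ by $O(1/\ln h)$ in total variation. With Eq.~(\ref{walks}) this
proves Eq.~(\ref{plane}).

To sum up, the free Grassmann field determines every pair connectivity of dense
polymers, once each insertion $[v,\theta]$ is accompanied by the monodromy $T_v$.
This holds exactly on any planar lattice and survives the continuum limit on the
square lattice, for any number of bulk points. The answer is a convergent series of
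integrals. We have not reduced it to a closed form or expanded it in conformal
blocks, and we have not treated trees that contain three or more marked points.

{\it Remark.}---Several ingredients come from earlier work. Equation~(\ref{K}) is a
variant, with insertions, of Kenyon's theorem on the vector bundle Laplacian
\cite{Ke,KW2}, and its proof follows the Grassmann approach to forests \cite{CJSSS}.
The use of flat connections to separate connectivities is due to Kenyon and Wilson
\cite{KW2}. Kassel and Kenyon \cite{KK} used them to prove convergence of the
homotopy statistics of closed cycles. Unipotent monodromies, which remove the
singular terms on a cut, were applied to double dimers by Dub\'edat \cite{D}, and
Basok and Chelkak \cite{BC} showed that the resulting function determines the
probabilities of closed-loop diagrams. The arc weights are Penner's lambda lengths
\cite{P}. Bases indexed by diagrams go back to Fock and Goncharov \cite{FG}, and
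step (a) was suggested by the properties of theta bases of cluster algebras
\cite{GHKK}. A subtraction with the binomial coefficients of Eq.~(\ref{value}) occurs
in the four-point formula of Ref.~\cite{CJS}. What is added here is the explicit
inverse (\ref{main}) for diagrams with any number of arcs, and the resulting formulas
(\ref{half}) and (\ref{plane}) for bulk connectivities.

\end{document}
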